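\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\D{\mathbb{D}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\RS{\widehat{\mathbb{C}}}
\newcommand\Sphere{\mathbb{S}^2}
\newcommand\T{\mathcal{T}}
\newcommand\AT{\overline{\mathcal{T}}}
\newcommand\Str{\mathcal{S}}
\newcommand\sm{\setminus}

\title{A short proof that Thurston's pullback map extends\\
to the augmented Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selinger proved that the pullback map of a postcritically finite branched cover
of the sphere extends continuously to the augmented Teichm\"uller space, and he
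described the extension on every boundary stratum. We obtain both statements in
one step, directly from the quasiconformal definition of the topology. The only
estimate needed concerns the filling of a disk, and it follows from Bieberbach's
inequality $|a_2|\le 2$. The same estimate gives a short proof of Pilgrim's
conjecture on the canonical decomposition.
\end{abstract}

\tableofcontents

\section{Introduction}

Thurston's characterization of rational maps \cite{DH} turns a question about a
postcritically finite branched cover $f$ into a fixed point problem for a
self-map $\sigma_f$ of a Teichm\"uller space. When there is no fixed point, one
would like to follow the orbits to a boundary. Selinger \cite{S} showed that the
Thurston boundary is in general unsuitable for this, and that the augmented
Teichm\"uller space is suitable.

\begin{theorem}[Selinger]\label{thm:main}
For every Thurston map $f$, the map $\sigma_f\colon\T\to\T$ has a continuous
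extension $\AT\to\AT$. The extension sends the stratum $\Str_\Gamma$ into
$\Str_{f^{-1}(\Gamma)}$, by pulling back the complex structure on each component
and collapsing the unstable components.
\end{theorem}

The proof in \cite{S} has two parts, and the later account \cite{J} follows the
same plan. The extension exists because $\sigma_f$ is Lipschitz for the
Weil--Petersson metric and because, by Masur's theorem \cite{Ma}, $\AT$ is the
completion of that metric. This does not identify the boundary values. They are
found by a second argument \cite[\S\S5--6]{S}, which proves convergence of
rescaled rational maps, then of hyperbolic metrics, and then of the lengths of
three kinds of curves.

Here we give a single argument that uses none of these ingredients. Two points
of $\AT$ are close when they are related by a map that is nearly conformal away
from the nodes. Such a map lifts through $f$, and the lift is nearly conformal
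away from the preimages of the nodes. Some of these preimages are no longer
nodes after stabilization, so the lift has to be repaired in a few small disks.
This is the only difficulty, and Proposition~\ref{prop:fill} removes it: coning
off a disk across a collar of modulus $m$ multiplies the dilatation by at most
$e^{2/m}$.

The boundary map is Selinger's, and the two operations that we combine have
precedents. Hinich and Vaintrob \cite{HV} study the passage to branched covers
on $\AT$. Proposition~\ref{prop:fill}, with a different bound, is due to
Mondello \cite[\S2]{Mo}, who derives it from estimates on moduli of
quadrilaterals and the Beurling--Ahlfors extension. Related statements about
small disks appear in \cite[\S3]{BCGGM} and \cite[\S2]{BY}. We prove the
proposition from scratch in Section~\ref{sec:tech}.

Sections~\ref{sec:def} and~\ref{sec:aug} recall the definitions, and
Section~\ref{sec:ext} proves Theorem~\ref{thm:main}. Section~\ref{sec:pilgrim}
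is not needed for that proof. There we use Proposition~\ref{prop:fill} to
reprove Pilgrim's conjecture, the principal application in \cite{S}.

\section{Basic definitions}\label{sec:def}

A \emph{Thurston map} is an orientation-preserving branched cover
$f\colon\Sphere\to\Sphere$ of degree $d\ge2$, together with a finite set $P$ of
\emph{marked points} that contains the critical values and satisfies
$f(P)\subset P$. We assume $\#P\ge3$, since otherwise there is nothing to prove.
No assumption is made on the orbifold of $f$.

A simple closed curve or an annulus in $\Sphere\sm P$ is \emph{essential} if
there are at least two marked points on each side of it. Homotopies of curves
and annuli are taken in $\Sphere\sm P$. A \emph{multicurve} $\Gamma$ is a family
of disjoint, pairwise non-homotopic essential curves, and $f^{-1}(\Gamma)$ is
the multicurve formed by the classes of their essential preimages.

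The Teichm\"uller space $\T$ consists of the classes $[h]$ of
orientation-preserving homeomorphisms $h\colon\Sphere\to\RS$, modulo M\"obius
transformations and isotopy relative to $P$. The \emph{pullback map} is defined
by $\sigma_f[h]=[h_1]$, where $h_1$ is chosen so that $h\circ f\circ h_1^{-1}$
is holomorphic.

We use \emph{Alexander's trick} in the following form: a homeomorphism of a
closed disk that fixes the boundary pointwise and fixes an interior point is
isotopic to the identity relative to both. We also use that points and analytic
curves are removable for $K$-quasiconformal homeomorphisms.

\section{The augmented Teichm\"uller space}\label{sec:aug}

A \emph{noded surface} $R$ is a finite tree of Riemann spheres, glued in pairs
at points called \emph{nodes}. A \emph{marking} is a continuous surjection
$h\colon\Sphere\to R$ such that the preimages of the nodes are pairwise
non-homotopic essential closed annuli, and $h$ is an orientation-preserving
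homeomorphism between the complements of these annuli and of the nodes. The
space $\AT$ consists of the classes $[h]$ of markings, modulo conformal
isomorphism and isotopy relative to $P$. The stratum $\Str_\Gamma$ consists of
the classes whose collapsed annuli have core curves $\Gamma$. Thus
$\Str_\emptyset=\T$.

Let $h\colon\Sphere\to R$ be a marking, $U\subset R$ an open neighborhood of the
set of nodes, and $K>1$. A marking $h'\colon\Sphere\to R'$ is
\emph{$(U,K)$-close} to $h$ if
\begin{enumerate}
\item[(i)] every annulus collapsed by $h'$ lies in an annulus collapsed by $h$;
\item[(ii)] $h'\circ h^{-1}$ is $K$-quasiconformal on $R\sm\overline U$.
\end{enumerate}
Let $N(h,U,K)\subset\AT$ be the set of classes of such markings. As $U$ shrinks
and $K\to1$, these sets form a basis of neighborhoods of $[h]$. The space $\AT$
is Hausdorff, and $\T$ is dense in it.

This is the classical definition of the topology, due to Bers and Abikoff
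\cite{B,A}; see also \cite[\S3]{HS}. In their language, $h\circ h'^{-1}$ is a
deformation of $R'$ onto $R$. We collapse annuli instead of curves, which makes
no difference because no bound is imposed over $U$. The description of the same
topology by Fenchel--Nielsen coordinates (see \cite{Mo}) is not used below.

\section{Technical background}\label{sec:tech}

For $m>0$ let $A_m=\{e^{-2\pi m}<|z|\le1\}$. This is a collar of modulus $m$ in
the closed unit disk $\overline\D$.

\begin{proposition}\label{prop:fill}
Let $D\subset\RS$ be a closed Jordan disk. Let $\psi\colon A_m\to D$ be an
embedding, $K$-quasiconformal in the interior, with
$\psi(\partial\D)=\partial D$, and let $x\in D\sm\psi(A_m)$. Then there is a
$Ke^{2/m}$-quasiconformal homeomorphism $\tilde\psi\colon\overline\D\to D$ with
$\tilde\psi=\psi$ on $\partial\D$ and $\tilde\psi(0)=x$.
\end{proposition}

\begin{proof}
The measurable Riemann mapping theorem \cite{AB} gives a $K$-quasiconformal
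homeomorphism $D\to\overline\D$ that sends $x$ to $0$ and has the Beltrami
coefficient of $\psi^{-1}$ on $\psi(A_m)$. Composing with it, we may assume that
$D=\overline\D$, $x=0$ and $K=1$.

By Schwarz reflection, $\psi$ extends to an injective holomorphic map from
$\{e^{-2\pi m}<|z|<e^{2\pi m}\}$ to $\C\sm\{0\}$. Lift it by
$z=e^{2\pi i\zeta}$. The lift $\Psi$ is univalent on the strip
$|\operatorname{Im}\zeta|<m$, is real and increasing on $\R$, and satisfies
$\Psi(\zeta+1)=\Psi(\zeta)+1$.

Bieberbach's inequality \cite[Theorem 2.2]{Du} says that $|a_2|\le2$ for a
univalent function $u+a_2u^2+\cdots$ on $\D$. Applied to
$(\Psi(s+mu)-\Psi(s))/(m\Psi'(s))$, it gives
\[
|(\log\Psi')'(s)|\le 4/m\qquad(s\in\R).
\]
On $\R$ the function $\Psi'$ is $1$-periodic with mean $1$, so it takes the
value $1$ within distance $1/2$ of every point. Hence $|\log\Psi'|\le2/m$ on
$\R$, and the map $s+it\mapsto\Psi(s)+it$ of the upper half-plane is
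$e^{2/m}$-quasiconformal. It commutes with $\zeta\mapsto\zeta+1$ and descends to
the required map $\tilde\psi$.
\end{proof}

\section{Extension of $\sigma_f$ to the augmented Teichm\"uller space}
\label{sec:ext}

We first describe the boundary map. Let $h\colon\Sphere\to R$ be a marking. The
$f$-preimages of the annuli collapsed by $h$ are disjoint closed annuli in
$\Sphere\sm P$. To each non-essential one, add the complementary disk that
contains at most one marked point. To each pair of homotopic essential ones, add
the region between them. Call the resulting set $Z$. Its components are closed
disks, each with at most one marked point, and pairwise non-homotopic essential
closed annuli.

Let $q\colon\Sphere\to R_1$ collapse each component of $Z$ to a point. Give
$R_1\sm q(Z)$ the complex structure for which
\[
g=h\circ f\circ q^{-1}\colon R_1\sm q(Z)\longrightarrow R\sm\{\text{nodes}\}
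\]
is holomorphic. Each end of $R_1\sm q(Z)$ is a finite cover of a punctured disk,
and so is a punctured disk. Thus $R_1$ is a noded surface, whose nodes are the
images of the annuli of $Z$. It is the surface of \cite[\S6]{S}: we have pinched
all preimages of the nodes, collapsed the unstable components, and pulled back
the complex structure to the others.

The map $q$ fails to be a marking only because it collapses disks. Cover the
disks of $Z$ by disjoint closed Jordan disks $D_i$ with
\begin{equation}\label{eq:disks}
\partial D_i\cap(Z\cup P)=\emptyset,\qquad \#(D_i\cap P)\le1 .
\end{equation}
On each $D_i$, replace $q$ by a homeomorphism $D_i\to q(D_i)$ that agrees with
$q$ on $\partial D_i$ and on $D_i\cap P$. We call the resulting marking $h_1$ a
\emph{pullback} of $h$. Two pullbacks made with the same disks are isotopic, by
Alexander's trick, and a pullback made with smaller disks is also a pullback for
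the larger ones. So $[h_1]$ does not depend on these choices. If
$[h]\in\Str_\Gamma$ then $[h_1]\in\Str_{f^{-1}(\Gamma)}$, and if $[h]\in\T$ then
$[h_1]=\sigma_f[h]$.

\begin{proposition}\label{prop:cont}
Let $h$ be a marking and $W$ a neighborhood of $[h_1]$. There are $U$ and $K>1$
such that $[h_1']\in W$ for every marking $h'$ that is $(U,K)$-close to $h$.
\end{proposition}

\begin{proof}
Let $e_i\in R_1$ be the images of the disks of $Z$. Choose disjoint closed
coordinate disks $\Delta_i\cong\overline\D$ centered at the $e_i$, with no node
and no point of $q(P)$ in $\Delta_i\sm\{e_i\}$. Use the disks
$D_i=q^{-1}(\Delta_i)$ to construct $h_1$. Choose $K>1$ and a neighborhood $U_1$
of the nodes of $R_1$, disjoint from the $\Delta_i$, with
$N(h_1,U_1,K^2)\subset W$. Choose $m$ with $e^{2/m}\le K$, and put
\[
L=R_1\sm\Bigl(U_1\cup\bigcup_i\{z\in\Delta_i:|z|<e^{-2\pi m}\}\Bigr).
\]
This compact set misses $q(Z)$, so $g(L)$ is a compact subset of $R$ without
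nodes. Let $U$ be a neighborhood of the nodes of $R$ whose closure misses
$g(L)$.

Suppose that $h'$ is $(U,K)$-close to $h$, and write $Z',q',g'$ for the objects
constructed from $h'$. By (i) we have $Z'\subset Z$. Hence
$\psi=q'\circ q^{-1}$ is an embedding of $R_1\sm q(Z)$, and
\[
g'\circ\psi=(h'\circ h^{-1})\circ g .
\]
Since $g$ and $g'$ are holomorphic and locally non-constant, (ii) shows that
$\psi$ is $K$-quasiconformal on a neighborhood of $L$.

The disks $D_i$ satisfy \eqref{eq:disks} for $Z'$ as well. In particular they
contain no essential annulus, so $q'(D_i)$ is a closed Jordan disk without
nodes. Pick $p_i\in q^{-1}(e_i)$, taking the marked point if there is one. Then
$q'(p_i)$ lies outside the image under $\psi$ of the collar
$A_m\subset\Delta_i$. Proposition~\ref{prop:fill} gives a $K^2$-quasiconformal
homeomorphism
\[
\tilde\psi_i\colon\Delta_i\to q'(D_i),\qquad
\tilde\psi_i=\psi\ \text{on }\partial\Delta_i,\qquad
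\tilde\psi_i(e_i)=q'(p_i).
\]
The homeomorphism $\tilde\psi_i\circ h_1\colon D_i\to q'(D_i)$ agrees with $q'$
on $\partial D_i$ and on $D_i\cap P$, so we may use it to construct $h_1'$. Any
disk of $Z'$ not covered by the $D_i$ lies in an annulus of $Z$, and we cover it
by a disk inside $q^{-1}(U_1)$.

On $R_1\sm\overline{U_1}$, the map $h_1'\circ h_1^{-1}$ now equals
$\tilde\psi_i$ on $\Delta_i$ and $\psi$ elsewhere. It is therefore
$K^2$-quasiconformal. Every annulus of $Z'$ lies in an annulus of $Z$, so
$h_1'$ is $(U_1,K^2)$-close to $h_1$. Thus $[h_1']\in W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Applied to homeomorphisms $h'$, Proposition~\ref{prop:cont} says that
$\sigma_f(\tau)\to[h_1]$ as $\tau\in\T$ tends to $[h]$. Since $\T$ is dense and
$\AT$ is Hausdorff, $[h_1]$ depends only on $[h]$. So $[h]\mapsto[h_1]$ is a
well-defined extension of $\sigma_f$, and it has the stated form. Applied to all
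$h'$, the proposition says that this extension is continuous.
\end{proof}

\begin{remark}
Some authors let $U$ contain neighborhoods of the marked points as well as of
the nodes. The proof covers that convention too. Add to the $e_i$ the points of
$q(f^{-1}(P))\sm q(Z)$; then $g(L)$ also misses $h(P)$, and $U$ may contain it.
\end{remark}

\section{Pilgrim's conjecture}\label{sec:pilgrim}

Fix an orbit $\tau_n=\sigma_f^n(\tau_0)$ in $\T$, and write $l(\gamma,\tau)$ for
hyperbolic length. Let $\Gamma$ be a multicurve with $f^{-1}(\Gamma)=\Gamma$
such that
\begin{enumerate}
\item[(a)] $l(\gamma,\tau_n)\to0$ for every $\gamma\in\Gamma$;
\item[(b)] for some $\ell>0$ we have $l(\gamma,\tau_n)\ge\ell$ for all $n$ and
all other essential curves $\gamma$.
\end{enumerate}
Pilgrim \cite[Theorems 1.1 and 1.2]{P1} proved that the canonical obstruction of
a Thurston map with hyperbolic orbifold has these properties.

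The map $f$ sends each component of the noded surface of $\Str_\Gamma$ to a
component. A periodic component therefore has a \emph{first-return map} $F$,
whose marked points include the nodes. The next statement was conjectured in
\cite{P2}, and proved by Selinger \cite[\S10]{S} and by Bonnot and Yampolsky
\cite{BY}.

\begin{theorem}\label{thm:pilgrim}
If $F$ is a Thurston map with hyperbolic orbifold, then $\sigma_F$ has a fixed
point. Hence $F$ is equivalent to a rational map and has no Thurston
obstruction.
\end{theorem}

As in \cite{BY}, we project the orbit to the Teichm\"uller space of the
component. Proposition~\ref{prop:fill} shows that the projection is an orbit of
$\sigma_F$ up to errors that tend to zero. This makes Minsky's product theorem,
used in \cite{BY}, unnecessary.

Let $d_T=\frac12\inf\log K$ be the Teichm\"uller distance. Pullback maps and
forgetful maps do not increase it. We use the following facts from
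\cite[Propositions 2.3 and 3.3, Lemma 5.2]{DH}, extended to arbitrary marked
sets in \cite{BCT}. Suppose that $F$ has hyperbolic orbifold. Then there is
$k\ge1$ such that the Teichm\"uller norm $\|d\sigma_F^k\|$ has supremum less
than $1$ over each compact subset of the moduli space. If $\sigma_F$ has a fixed
point, then $F$ is equivalent to a rational map and is unobstructed.

\begin{proof}
Passing to an iterate of $f$, we may assume that the component is fixed. Let
$C\subset\Sphere$ be the corresponding piece of the sphere cut along $\Gamma$.
Let $Q\subset P$ consist of $P\cap C$ and one point from each complementary disk
of $C$. Some component $C'$ of $f^{-1}(C)$ becomes isotopic to $C$ when its
non-essential holes are filled in. So each complementary disk of $C'$ contains
at most one point of $Q$.

The first-return map is represented by the map $F$, with marked set $Q$, that
equals $f$ on $C'$ and is modeled on a power map on each complementary disk of
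$C'$. The points of $Q$ serve as centers of the disks. Let $\T_Q$ be the
Teichm\"uller space of $(\Sphere,Q)$, and let $x_n\in\T_Q$ be obtained from
$\tau_n$ by forgetting $P\sm Q$.

We first show that
\begin{equation}\label{eq:pseudo}
d_T\bigl(x_{n+1},\sigma_F(x_n)\bigr)\longrightarrow0 .
\end{equation}
By (a) and the collar lemma \cite{H}, the curves of $\Gamma$ have disjoint
collars on $\tau_n$ of moduli greater than $m_n$, where $m_n\to\infty$. Choose a
representative $h_n$ of $\tau_n$ for which the collars of the boundary curves of
$C$ lie in $C$ and adjoin these curves. Pull back the complex structure of $\RS$
by $h_n\circ f$ and by $h_n\circ F$. The two resulting structures represent
$x_{n+1}$ and $\sigma_F(x_n)$, and they agree in the interior of $C'$.

Along each boundary curve of $C'$ lies a preimage of a collar. It has modulus
greater than $m_n/d$ and contains no marked point. Take in it a concentric copy
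of $A_{m_n/d}$, whose outer circle bounds a disk $D$ containing this copy and
the adjacent hole. Apply Proposition~\ref{prop:fill}, with $K=1$, to each of the
two structures on $D$, taking for $x$ the point of $Q\cap D$ if there is one. We
get maps $\tilde\psi_1,\tilde\psi_2\colon\overline\D\to D$ with equal boundary
values. The homeomorphism that equals $\tilde\psi_2\circ\tilde\psi_1^{-1}$ on
each $D$, and the identity elsewhere, is isotopic to the identity relative to
$Q$. It is $e^{4d/m_n}$-quasiconformal between the two structures. So the
distance in \eqref{eq:pseudo} is at most $2d/m_n$.

Next we show that the $x_n$ lie over a compact subset of the moduli space. Take
an essential annulus of modulus $M$ on $x_n$, and cut it along the concentric
circles through the points of $P\sm Q$. One of the pieces has modulus at least
$M/\#P$. Its core curve is not in $\Gamma$, because the curves of $\Gamma$ are
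not essential relative to $Q$. By (b), $M/\#P\le\pi/\ell$. The claim follows
from the collar lemma and Mumford's compactness theorem \cite{H}.

Now put $G=\sigma_F^k$, $y_j=x_{jk}$ and $\delta_j=d_T(y_j,y_{j+1})$. Then
$\delta_j\le\delta:=k\,d_T(\tau_0,\tau_1)$, and \eqref{eq:pseudo} gives
$d_T(y_{j+1},G(y_j))\to0$. The $(\delta+1)$-neighborhood of $\{y_j\}$ also lies
over a compact subset of the moduli space, so $\|dG\|\le\lambda<1$ there. By the
triangle inequality,
\[
\delta_{j+1}\le\lambda\delta_j+o(1).
\]
Hence $\delta_j\to0$, and for large $j$ there is a path $\alpha$ from $y_j$ to
$G(y_j)$ of length less than $1-\lambda$. By induction, the successive images
$G^i(\alpha)$ stay within distance $1$ of $y_j$ and have length at most
$\lambda^i(1-\lambda)$. They converge to a fixed point of $G$. This fixed point
is unique, since $\|dG\|<1$ everywhere. As $\sigma_F$ commutes with $G$, it is
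also fixed by $\sigma_F$.
\end{proof}

\end{document}
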